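\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\uu}{\mathtt{u}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pl}{\preccurlyeq}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
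\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{\bf\textsc{A nearly quadratic bound for the relaxation time of edge flips on quadrangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the edge flip Markov chain on rooted quadrangulations with $n$ faces has spectral gap at least $n^{-2}$ and mixing time at most $n^{3}$, up to powers of $\log n$. The previous bounds, due to Caraceni and Stauffer, were $n^{-11/2}$ and $n^{13/2}$. The proof compares flips with a dynamics that prunes and regrafts whole subtrees of a coloured binary tree. Each such move is emulated by sliding a region of the quadrangulation along a geodesic.
\end{abstract}

\section{Introduction}

An edge flip erases an edge of a dissection and fills the resulting hole in a different way. The best known Markov chain of this kind is the walk on triangulations of a convex $n$-gon, for which Aldous~\cite{Ald} conjectured a relaxation time of order $n^{3/2}$. Molloy, Reed and Steiger~\cite{MRS} proved that its mixing time is $\Omega(n^{3/2})$. Up to logarithms, the upper bound has come down from $n^5$ (McShine and Tetali~\cite{MT}) to $n^3$ (Eppstein and Frishberg~\cite{EF}) and recently to $n^2$ (Alev, Frishberg, Sarantis and Tetali~\cite{AFST}). The last two works rely on the fact that one triangle cuts a polygon into three independent smaller polygons.

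A typical map on the sphere has no such short balanced separator, and much less is known there. Budzinski~\cite{Bud} proved that flips on triangulations of the sphere need $\Omega(n^{5/4})$ steps to mix. For the flip chain $\F^n$ on rooted quadrangulations with $n$ faces, Caraceni and Stauffer~\cite{CS} showed that the spectral gap $\nu_n$ satisfies
$$C_1n^{-11/2}\le\nu_n\le C_2n^{-5/4},$$
which gives a mixing time of $O(n^{13/2})$. Caraceni~\cite{Car} later found a second proof, with the same exponents, that also covers edge rotations on general planar maps. We are not aware of any improvement of these exponents. Our result is the following.

\begin{theorem}\label{main}
There is a constant $C$ such that, for all sufficiently large $n$, the spectral gap of $\F^n$ satisfies
$$\nu_n\ge\frac{1}{n^{2}(\log n)^{C}}.$$
In particular, $\F^n$ has mixing time $O(n^3(\log n)^C)$.
\end{theorem}

The exponent of the relaxation time thus lies between $5/4$ and $2$. We do not improve the first of these values, and we make no attempt to optimise $C$.

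The paths used in~\cite{CS,Car} rebuild a quadrangulation one face at a time. We instead move large regions as single blocks. A subtree of the tree that encodes a quadrangulation corresponds to a \emph{slice}, a region bounded by two geodesics. A typical slice of area $m$ has perimeter of order $m^{1/4}$, and we shift it along a geodesic by regluing only its boundary. About $m^{1/4}$ shifts take it anywhere within a region of area $m$. A macroscopic change of the tree therefore costs about $\sqrt n$ local steps. These steps turn out to have congestion about $\sqrt n$, and the last factor of $n$ comes from the choice of the edge to be flipped. Since a spectral gap is sensitive to atypical configurations as well, we first prove a Poincar\'e inequality on trees that only ever moves typical subtrees. The surroundings of such a subtree may still contain vertices of very large degree, and we cross these at logarithmic cost by means of a two-dimensional grid of flips.

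Several ingredients come from earlier work. The comparison, in the sense of~\cite{DS}, with a dynamics on trees is the strategy of~\cite{CS}, and single faces are carried around a map by flips in both~\cite{CS} and~\cite{Car}. Slices are due to Bouttier and Guitter~\cite{BG}, and the trees we use are a form of Schaeffer's blossoming trees~\cite{Sch}. Cutting a map along a geodesic and regluing it with a shift is the idea behind Bettinelli's bijections~\cite{Bet}. Our treatment of the variance follows the martingale method of Lu and Yau~\cite{LY}. Conditional means are compared through couplings, much as in the transport flows of~\cite{CFJ,AFST}, and one of the couplings is built on R\'emy's algorithm~\cite{Rem}.

Section~\ref{sec:flips} defines the chain and proves two local lemmas. Section~\ref{sec:slices} recalls the encoding by slices and collects estimates for typical trees. The Poincar\'e inequality on trees is proved in Section~\ref{sec:trees}, and Section~\ref{sec:lower} transfers it to flips.

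Throughout, $n$ is large, $c$ and $C$ are positive absolute constants that may change from line to line, and
$$\Lambda=\lceil\log n\rceil^4.$$
We write $A\pl B$ for $A\le\Lambda^CB$.

\section{Edge flips on quadrangulations}\label{sec:flips}

Let $\sQ_n$ be the set of planar maps with $n$ faces, all of degree $4$, and a distinguished oriented edge, the root. Such a map is bipartite and has $2n$ edges and $n+2$ vertices. We often view it as a collection of quadrilaterals whose \emph{sides} are glued in pairs. Choosing a root is the same as choosing a side.

Let $e$ be an edge of $q\in\sQ_n$. If $e$ separates two distinct faces, it is a diagonal of a hexagon, and $q^{e,+}$, $q^{e,-}$ are obtained by rotating it by one corner, clockwise or counterclockwise. Otherwise $e$ is a \emph{double edge}: it joins a vertex of degree one to one of the other two vertices of its face. In this case $q^{e,+}=q^{e,-}$ is obtained by reattaching it to the other one. A flipped root remains the root and carries its orientation along. The chain $\F^n$ picks a uniform edge $e$ and moves to $q^{e,+}$, $q^{e,-}$ or $q$ with equal probabilities. It is symmetric, so
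\begin{equation}\label{gap}
\nu_n=\min_f\frac{\D(f)}{12n|\sQ_n|\Var(f)},\qquad \D(f)=\sum_{q,e,s}\big(f(q)-f(q^{e,s})\big)^2,
\end{equation}
where $f:\sQ_n\to\mathbb R$ is non-constant and the variance refers to the uniform measure.

Let $\bar q$ be $q$ with its root reversed. Three flips of the root reverse it, and two more flips are needed if it is a double edge. Each flip occurs in a bounded number of these sequences~\cite[Section 6.2]{CS}, hence
\begin{equation}\label{reversal}
\sum_q\big(f(q)-f(\bar q)\big)^2\le C\D(f).
\end{equation}

\begin{df}
Let $q\in\sQ_{n-1}$, let $z$ be a vertex of $q$, and let $e_1,\dots,e_k$ be the edges at $z$ in cyclic order. For $i<j$, the \emph{opening} $O(i,j)$ is obtained by cutting along $e_i$ and $e_j$, which splits $z$ in two, and filling the gap with a new face. The opening $O(i,i)$ replaces $e_i$ by two parallel edges enclosing a double edge, whose endpoint of degree one is regarded as a copy of $z$. We call such a face a \emph{sleeve} on $e_i$. If the root is one of the edges being cut, any of its two or three copies may serve as the root, with the inherited orientation. Let $\cO(q,z)\subset\sQ_n$ consist of all these rooted maps, together with those obtained by flipping the double edge of the new sleeve.
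\end{df}

If $z$ and $z'$ are adjacent, then $\cO(q,z)$ and $\cO(q,z')$ intersect, since both contain a sleeve on an edge $zz'$. Write $\osc(f;\cO)=\max_\cO f-\min_\cO f$.

\begin{lemma}\label{grid}
For every $f:\sQ_n\to\mathbb R$ we have
$$\sum_{q\in\sQ_{n-1}}\sum_{z}\osc\big(f;\cO(q,z)\big)^2\le C\log n\cdot\D(f).$$
\end{lemma}

\begin{proof}
Suppose first that the root is not incident to $z$. For $j<k$, flipping the copy of $e_j$ that faces $e_{j+1}$ turns $O(i,j)$ into $O(i,j+1)$. In the same way, one flip turns $O(i,j)$ into $O(i-1,j)$ when $i>1$. The openings thus form the triangle $\{1\le i\le j\le k\}$ of the square grid. Any two points of the $k\times k$ grid are at effective resistance at most $C\log(k+1)$, see~\cite{CRRST}, and by reflection the same holds for the triangle.

If the root is incident to $z$, call it $e_1$. The copy of $e_1$ that faces $e_k$ is never flipped within the triangle, so rooting there gives a triangle of rooted openings. Reversing the cyclic order gives a second one. The only rooted opening missing from both is $O(1,1)$ rooted at its double edge $\eta$. We join it to each triangle by a bounded number of flips. Let $e$ be an outer edge of the sleeve. Erasing $e$ and $\eta$ leaves a quadrilateral with corners $c_0,c_1,c_2,c_3$ around an isolated vertex $y$, where $e=c_0c_1$ and $\eta=c_0y$. The five flips
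$$e\to c_2y,\qquad \eta\to c_2c_1,\qquad e\to c_1y,\qquad \eta\to c_1c_0,\qquad e\to c_0y$$
exchange the roles of $e$ and $\eta$. After the first flip neither is a double edge, so the root can be reversed at that point if necessary.

Adding the flips of the double edges of the sleeves, we obtain a network of flips in which any two elements of $\cO(q,z)$ are at resistance at most $C\log n$. Thus $\osc(f;\cO(q,z))^2$ is at most $C\log n$ times the energy of $f$ in this network. Each flip occurs a bounded number of times in all the networks together. Indeed, one recovers $q$, $z$ and the cut edges by collapsing a face adjacent to the flipped edge along one of its diagonals, possibly after undoing a bounded number of flips of $e$ and $\eta$.
\end{proof}

\begin{lemma}\label{reglue}
Let $q_1,q_2\in\sQ_{n-1}$ be glued from the same quadrilaterals and rooted at the same side. Suppose the corners of each quadrilateral are alternately black and white, both gluings respect these colours, and the gluings differ in exactly two pairs of sides. Then the two corresponding edges of $q_i$ have a common endpoint $z_i$, for $i=1,2$, such that $\cO(q_1,z_1)$ and $\cO(q_2,z_2)$ intersect.
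\end{lemma}

\begin{proof}
In passing from $q_1$ to $q_2$, the black endpoints of the two edges merge if they are distinct, and split into two vertices if they coincide. The same holds for the white endpoints. The number of vertices is unchanged, so one vertex $z_1$ splits and two vertices merge into a vertex $z_2$. Open $q_1$ at $z_1$ along the two edges, and root at the given side. Collapsing the new face along its other diagonal gives $q_2$.
\end{proof}

\section{Slices and coloured binary trees}\label{sec:slices}

From now on a \emph{tree} is either a leaf $\bullet$, or an object $[A,B]_c$ made of a root of colour $c\in\{0,1,2\}$, a left subtree $A$ and a right subtree $B$. Its \emph{shape} is what remains when colours are forgotten. We write $|T|$ for the number of leaves of $T$, $T_w$ for the subtree at a node $w$, and $T[w\leftarrow S]$ for the result of replacing $T_w$ by $S$. A node counts as its own ancestor. A \emph{cherry} is a node whose two children are leaves. The number of trees with $k$ leaves is
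\begin{equation}\label{count}
b_k=\frac{3^{k-1}}{k}\binom{2k-2}{k-1}=c\,12^kk^{-3/2}\big(1+O(1/k)\big).
\end{equation}

Let $\T_n$ be the set of trees with $n$ internal nodes. For an internal node $v$ of $t\in\T_n$, let $a(v)$ be the number of leaves of the smaller of its two subtrees. If $v'$ is a child of $v$, then $a(v)/|t_v|\le\log(|t_v|/|t_{v'}|)$. Summing along an ancestral line, and then over all leaves, gives
\begin{equation}\label{light}
\sum_{v\text{ ancestor of }w}\frac{a(v)}{|t_v|}\le C\log n,\qquad \sum_va(v)\le Cn\log n.
\end{equation}

The \emph{word} of a leaf is $\uu$. The word of $[A,B]_c$ is
$$\dd AB\quad(c=0),\qquad A\dd B\quad(c=1),\qquad AB\dd\quad(c=2),$$
where $A$ and $B$ stand for their words. We read $\uu$ and $\dd$ as steps $+1$ and $-1$ of a walk. The \emph{range} of a tree is the maximum of this walk minus its minimum, and the \emph{level} of a node is the height of the walk where the word of its subtree begins. The two children of a node of colour $0$, $1$ or $2$ thus have relative levels $(-1,0)$, $(0,0)$ or $(0,1)$.

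\begin{df}
A \emph{slice} of length $\ell\ge1$ is a quadrangulation of a disc whose boundary is a simple cycle made of two geodesics, $l_1\cdots l_\ell$ on the left and $r_1\cdots r_\ell$ on the right, running from a vertex called the \emph{top} to a vertex called the \emph{apex}. We require $r_2\cdots r_\ell$ to be the only geodesic between its endpoints. The side $r_1$ is the \emph{base}.
\end{df}

Given a tree, take one quadrilateral for each internal node. One of its sides is its base, and the other three correspond, in order, to the three factors of its word. Glue the base of each non-root internal node to the corresponding side of its parent. The result is a polygon whose sides are the base of the root and the letters of the word. Now match each $\uu$ with a later $\dd$ as one matches parentheses, and glue matched sides. The unmatched letters form a word $\dd^{\ell-1}\uu^\ell$. We name them $r_2,\dots,r_\ell,l_\ell,\dots,l_1$, and we let $r_1$ be the base of the root. The following is the slice decomposition of~\cite{BG} in the case of quadrangulations; see also~\cite[Chapter 2]{Bou}.

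\begin{theorem}[Slice decomposition]\label{bijection}
For $k\ge1$, this construction is a bijection between $\T_k$ and the set of slices with $k$ faces. Gluing $l_i$ to $r_i$ for all $i$, rooting at the base oriented away from the top, and marking the apex, gives a bijection with the set of pairs $(q,\delta)$ such that $q\in\sQ_k$ and the root of $q$ points towards the vertex $\delta$. In both maps the heights of the walk are the distances to the apex, up to an additive constant.
\end{theorem}

We identify slices with their trees, and we write $\phi(t)\in\sQ_k$ for the quadrangulation obtained from $t\in\T_k$, with the marked vertex forgotten. Equivalently, $\phi(t)$ is obtained by treating the base of the root as a final letter $\dd$ and matching letters cyclically. Each subtree $t_w$ other than a leaf is a slice sitting inside $\phi(t)$, and any two of its vertices are at distance at most twice its range. For $q\in\sQ_n$, Theorem~\ref{bijection} gives
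\begin{equation}\label{fibres}
|\phi^{-1}(q)|+|\phi^{-1}(\bar q)|=n+2.
\end{equation}

A set of trees with at most $n+1$ leaves is \emph{negligible} if, for each $k\le n+1$, it contains at most a proportion $e^{-c(\log n)^2}$ of the trees with $k$ leaves.

\begin{remark}\label{encoding}
Let $\B$ be negligible. Suppose each tree $T$ of a set $\B'$ can be reconstructed from $O(1)$ integers of size $n^{O(1)}$ and $O(1)$ trees, which have at most $|T|+O(1)$ leaves in total and one of which is in $\B$. Then $\B'$ is negligible, by~\eqref{count}.
\end{remark}

Call a node $w$ of a tree $S$ \emph{exposed} if, after the end of the word of $S_w$, the walk of $S$ never goes below the height it has at that time.

\begin{df}
A tree is \emph{regular} if each of its subtrees $S$ satisfies the following.
\begin{itemize}
\item[(R1)] The height of $S$ is at most $\Lambda|S|^{1/2}$ and its range is at most $\Lambda|S|^{1/4}$.
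\item[(R2)] All vertices of the slice $S$ have degree at most $\Lambda$.
\item[(R3)] Any $\Lambda$ consecutive nodes of $S$, in depth-first order, include a cherry.
\item[(R4)] Each ancestral line of $S$ contains at most $\Lambda$ nodes that are exposed in $S$.
\end{itemize}
\end{df}

\begin{lemma}\label{regular}
The trees that are not regular form a negligible set.
\end{lemma}

\begin{proof}
By Remark~\ref{encoding}, it suffices to check the four conditions for a uniform tree $S$ with $k\le n+1$ leaves. This is a critical binary Galton--Watson tree with uniform colours, conditioned on an event of probability of order $k^{-3/2}$.

The height of $S$ exceeds $\sqrt{\lambda k}$ with probability at most $Ce^{-c\lambda}$, by~\cite{ADJ}. Exchanging the children of each node with probability $1/2$ preserves the law of $S$, and makes the level increments along each branch independent, centred and bounded. By Hoeffding's inequality, the range exceeds $\lambda k^{1/4}$ with probability at most $Cke^{-c\lambda}$ for $\lambda\ge1$. This deals with (R1).

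For (R2), encode the uniform pointed quadrangulation given by $S$ through the Schaeffer bijection, as in~\cite[Section 3]{CS}. Each corner of a labelled plane tree is joined to the next corner with a smaller label, or to the marked vertex if there is none. Before conditioning on the size, each visit of the contour to a vertex is the last with probability $1/2$, and each corner is followed by one with a smaller label with probability at least $1/6$. Outside an event of probability $k^Ce^{-c\lambda}$, each vertex of the plane tree therefore has at most $\lambda$ corners, and each corner, as well as the marked vertex, receives at most $2\lambda$ edges. Take $\lambda=\sqrt\Lambda/3$.

For (R3), the nodes of the unconditioned tree, in depth-first order, are internal or leaves according to fair coin tosses. A cherry is the pattern (internal, leaf, leaf).

For (R4), work again with the unconditioned tree $S$. A descendant of an exposed node $w$ is exposed in $S$ exactly when it is exposed in $S_w$. Whether $w$ and its ancestors are exposed does not depend on $S_w$. Hence the expected number of exposed nodes with exactly $j$ exposed strict ancestors is $\theta^j$, for some constant $\theta$. The exposed leaves are the unmatched letters $\uu$, and an exposed node is a leaf with probability $1/2$. By our bound on the range,
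$$\sum_{j\ge0}\theta^j\le C\sum_{k\ge1}k^{-3/2}k^{1/4}\log(k+1)<\infty.$$
So $\theta<1$, and (R4) fails with probability at most $Ck^{3/2}\theta^{\Lambda}$.
\end{proof}

\section{A Poincar\'e inequality on coloured trees}\label{sec:trees}

We use two operations on trees, moves and recolourings.

Let $x$ be a node of a tree $M$ and put $X=M_x$. There are four \emph{slots} at $x$. To graft a tree $D$ in one of them is to replace $X$ by
$$[D,X]_0,\qquad[D,X]_1,\qquad[X,D]_1\qquad\text{or}\qquad[X,D]_2.$$
We denote the result by $M\oplus_\xi D$, where $\xi$ is the slot. Grafting preserves the levels of all nodes of $M$. The \emph{level of the slot} is the level of the root of $D$; relative to $x$, it is $-1$, $0$, $0$ or $1$. On each side of $x$ there are thus a lower and an upper slot, of opposite parities.

\begin{df}
A \emph{move} is a tuple $\mv=(M,v,\xi,\xi',D)$, where $|M|+|D|=n+1$, $v$ is a node of $M$, and $\xi,\xi'$ are slots at nodes $x,x'$ of $M_v$. The levels of the two slots must have the same parity, unless $D=\bullet$. The \emph{size} of the move is $m=|M_v|+|D|$. For $F:\T_n\to\mathbb R$ we put $\nabla_\mv F=F(M\oplus_\xi D)-F(M\oplus_{\xi'}D)$.
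\end{df}

The parity condition is needed because a flip can change the class in the bipartition only of a vertex of degree one. To get around it, define
\begin{equation}\label{iota}
\iota\bullet=\bullet,\qquad\iota[A,B]_0=[A,\iota B]_1,\qquad\iota[A,B]_1=[\iota A,B]_2,\qquad\iota[A,B]_2=[A,B]_0.
\end{equation}
By induction, $\iota$ permutes the colourings of each shape. The trees other than $\bullet$ are therefore partitioned into triples
$$\big\{[A,B]_2,\ [A,\iota B]_1,\ [\iota A,\iota B]_0\big\}.$$
For $t\in\T_n$ and an internal node $w$, let $t^w$ be obtained by replacing $t_w$ with the member of its triple whose root has colour $1$. The \emph{recolouring} $(t,w)$ is the passage between $t$ and $t^w$, in either direction.

These operations allow us to \emph{regraft}. On shapes, this means removing an internal node $w$ together with one of its two subtrees, and inserting them above a prescribed node, on a prescribed side. On coloured trees we first recolour $w$ to $1$. We then move the subtree to the slot, on the prescribed side, that has the right parity. Finally we recolour $w$ to $1$, and then to its original colour. The middle recolouring alters only $w$ and the subtree that was moved, so the procedure can be undone. A regraft is thus a bijection from the colourings of the old shape to those of the new one.

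Fix a negligible set $\B$ that contains all the trees that are not regular. A move is \emph{allowed} if $M_v,D\notin\B$, and a recolouring $(t,w)$ is allowed if $t_w\notin\B$. Given a set $P$ of leaves of $M$, call a node \emph{pinned} if both it and its sibling are ancestors of elements of $P$. We say that $P$ \emph{anchors} a move if $2\le|P|\le6$, the last common ancestor of $P$ is $v$, the node $x$ is pinned, and $x'$ is an ancestor of an element of $P$. Summing over allowed recolourings and moves only, define
\begin{align*}
\D_1(F)&=\sum_{(t,w)}\Big(1+\frac{a(w^\uparrow)}{\sqrt{|t_w|}}\Big)\big(F(t)-F(t^w)\big)^2,\\
\D_2(F)&=\sum_{\mv:\,x=v}\frac1m\,(\nabla_\mv F)^2,\\
\D_3(F)&=\sum_{\mv}\ \sum_{P\text{ anchors }\mv}\frac{1+\sqrt m\,\one_{x'\text{ pinned}}}{m^{|P|}}\,(\nabla_\mv F)^2.
\end{align*}
Here $w^\uparrow$ is the parent of $w$, and $a(w^\uparrow)=0$ if $w$ is the root. The rest of this section proves the following.

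\begin{theorem}\label{poincare}
For every $F:\T_n\to\mathbb R$ we have $|\T_n|\Var(F)\pl\D_1(F)+\D_2(F)+\D_3(F)$.
\end{theorem}

\subsection{Decomposing the variance}

Let $t$ be uniform in $\T_n$. Visit its internal nodes in depth-first order, revealing at each node its colour and the number of leaves of its left subtree. Let $\Delta_w$ be the increment of the conditional expectation of $F(t)$ when $w$ is visited, so that $\Var(F)=\E\sum_w\Delta_w^2$.

A \emph{history} $h$ is a possible outcome of an initial part of this exploration, stopped before the end. It determines the next internal node $v$ and the number $m=|t_v|$. From now on we condition on $h$. Then $T=t_v$ is a uniform tree with $m$ leaves, independent of the rest of $t$. Put
$$g(T)=\E[F\mid T]-\E F=\sum_{w\in T}\Delta_w.$$
Let $c_v$ be the colour of $v$, and $k$ the number of leaves of its left subtree. Then $\Delta_v=\E[g\mid k,c_v]$, and $k$ has law $p(k)=3b_kb_{m-k}/b_m$, which is of order $\min(k,m-k)^{-3/2}$. Our error terms will be
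$$U=\E\sum_{w\in T}\frac{\Delta_w^2}{1+\dist(v,w)},\qquad V=\E\Big[\frac{a(v)}m\,g^2\Big]=\E\Big[\frac{a(v)}m\sum_{w\in T}\Delta_w^2\Big].$$
Note that $\E g^2\le nU$. Summing over the ancestors of each $w$ and using~\eqref{light}, we get
\begin{equation}\label{errors}
\sum_h\P(h)(U+V)\le C\log n\cdot\Var(F).
\end{equation}
Call a nonnegative quantity $R=R(h)$ \emph{affordable} if $|\T_n|\sum_h\P(h)R\pl\D_1(F)+\D_2(F)+\D_3(F)$. Since $\log n=o(\Lambda)$, Theorem~\ref{poincare} follows from~\eqref{errors} and the next statement.

\begin{proposition}\label{onestep}
We have $\E\Delta_v^2\le R+C\Lambda^{-1}(U+V)$ for some affordable $R$.
\end{proposition}

The proof uses three couplings. Each turns $T$ into a tree $T'$ by a random sequence of $\pl1$ moves and recolourings, chosen without looking at the rest of $t$. All the moves have the root of the current subtree as their node $v$, and all the trees visited have laws of density at most $n^C$ with respect to the uniform law. By Remark~\ref{encoding}, all steps are allowed except with probability $e^{-c(\log n)^2}$. Define the \emph{cost} of the coupling as
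$$R=\E\big[\one_{\text{all steps are allowed}}\,(g(T)-g(T'))^2\big].$$
Each value of $(k,c_v)$ has probability at least $n^{-2}$. Applying the Cauchy--Schwarz inequality on the exceptional event therefore gives
\begin{equation}\label{coupling}
\E\Big[\E\big[g(T)-g(T')\bigm|k,c_v\big]^2\Big]\le2R+U/n.
\end{equation}

To see that a cost is affordable, apply the coupling to $t_v$ for every $t\in\T_n$ and every internal node $v$ of $t$. The \emph{load} of a move or recolouring is the expected number of times it is used in runs with all steps allowed, summed over $(t,v)$. The difference $g(T)-g(T')$ is an average of the corresponding differences of $F$ over the rest of the tree. By Jensen's inequality and Cauchy--Schwarz, $R$ is thus affordable as soon as the load of each step is $\pl$ the weight that this step, or its reverse, has in $\D_1+\D_2+\D_3$.

The first coupling simply recolours $v$ to $1$, and its loads are at most $1$. Put $G(k)=\E[g\mid k]$. The quantity $\E[g(T')\mid k,c_v]$ depends only on $k$, so~\eqref{coupling} gives
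\begin{equation}\label{colour}
\E\Delta_v^2=\E G^2+\E(\Delta_v-G)^2\le\E G^2+2R+U/n
\end{equation}
with $R$ affordable. It remains to bound $\E G^2$. We set $\epsilon=\Lambda^{-4}$, and write $\|\psi\|^2=\sum_kp(k)\psi(k)^2$ for a function $\psi$ of $k$.

\subsection{Unbalanced splits}

\begin{lemma}\label{unbalanced}
For some affordable $R$ we have
$$\sum_{k:\,\min(k,m-k)\le\epsilon m}p(k)G(k)^2\le R+C\Lambda^{-1}U.$$
\end{lemma}

\begin{proof}
We treat $k\le\epsilon m$; the other case is the same with left and right exchanged. If $k\le\epsilon m$, regraft the left subtree of $T$ to the left of a uniform leaf of the right subtree. Otherwise put $T'=T$. The move has $x=v$ and load at most $C/m$. The first recolouring has load at most $1$. The other two have load at most $C\sum_v1/|t_v|\le C\log n$, where the sum runs over the ancestors of the recoloured node. So the cost is affordable.

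Let $N_k$ be the number of nodes whose left subtree has $k$ leaves and whose right subtree is a leaf. Then $\E N_k=(m-k)p(k)$. Given $k\le\epsilon m$, the law of $T'$ is the uniform law biased by $N_k$. By~\eqref{coupling}, it suffices to show that $H(k)=\E[gN_k]/\E N_k$ satisfies
\begin{equation}\label{Hbound}
\sum_{k\le\epsilon m}p(k)H(k)^2\le C\Lambda^{-1}U.
\end{equation}
Take $\psi$ supported on $k\le\epsilon m$ with $\|\psi\|=1$, and put $\Psi=\sum_k\psi(k)N_k/(m-k)$. Then $\sum_kp(k)\psi(k)H(k)=\E[g\Psi]$.

To estimate $\Var(\Psi)$, let $K\le k'\le k<2K$ with $K\le\epsilon m$. By~\eqref{count}, pairs of equal or nested nodes contribute at most $CmK^{-3/2}(1+k-k')^{-1/2}$ to $\E[N_kN_{k'}]$. With $r=m-k-k'$, the other pairs contribute
$$\frac{9b_kb_{k'}\,r(r-1)b_r}{b_m}=\E N_k\,\E N_{k'}\,\big(1+O(K/m)\big).$$
Hence $|\Cov(N_k,N_{k'})|\le CmK^{-3/2}(1+k-k')^{-1/2}$. The rows of this covariance matrix have absolute sums at most $Cm/K$, so the part of $\Psi$ with $K\le k<2K$ has variance at most $C\sqrt K/m$. Adding standard deviations over dyadic $K$ gives $\Var(\Psi)\le C\sqrt{\epsilon/m}$.

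Write $g=g'+g''$, where $g'$ is the sum of the $\Delta_w$ with $\dist(v,w)\le\Lambda\sqrt m$. The position of a node is known before it is visited, so both parts are sums of martingale increments. Thus $\E g'=0$ and $\E g'^2\le2\Lambda\sqrt m\,U$, which gives
$$\E[g'\Psi]^2\le C\sqrt\epsilon\,\Lambda U=C\Lambda^{-1}U.$$
The function $g''$ vanishes on regular trees, while $\E g''^2\le nU$ and $|\Psi|\le n^C$. Hence $\E[g''\Psi]^2\le U/n$, and~\eqref{Hbound} follows.
\end{proof}

\subsection{Balanced splits}

Let $J=\min(m,\Lambda^{22})$. Mark $J$ distinct uniform leaves of $T$, and name them $1,\dots,J$. Let $\A$ be the event that mark $1$ is in the left subtree and mark $2$ is in the right subtree. We write $\Q$ for probabilities and expectations given $\A$. Note that
\begin{equation}\label{PA}
\P(\A\mid T)=\frac{k(m-k)}{m(m-1)}\le\frac{a(v)}m.
\end{equation}

On $\A$, the marks and their last common ancestors form a binary tree with root $v$, the \emph{skeleton}. Its other nodes are the marks and, for $3\le j\le J$, the node $\hat\jmath$ at which the branch to mark $j$ leaves the tree spanned by the earlier marks. As in R\'emy's algorithm, the skeleton is encoded by $(\alpha_3,\dots,\alpha_J)$, where $\alpha_j$ records the sibling of $j$ in the skeleton of the first $j$ marks, and the side on which $j$ lies. There are $2(2j-4)$ possible values of $\alpha_j$.

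For each skeleton node $s\ne v$, let the \emph{segment} $Y_s$ be the part of the shape of $T$ that lies between $s$ and its parent in the skeleton. It is a shape with one distinguished leaf, standing for $s$, and some number $\sigma_s\ge0$ of other leaves. There are $\binom{2\sigma}{\sigma}$ segments with $\sigma$ other leaves. The marked shape is in bijection with the pair of sequences $(\alpha_j)$ and $(Y_s)$, subject only to $\sum_s\sigma_s=m-J$. Under $\Q$, the $\alpha_j$ are therefore independent, uniform and independent of the segments. Moreover, $\sigma=(\sigma_s)$ is multinomial with $m-J$ trials and a random probability vector $\pi$ of law $\mathrm{Dirichlet}(\frac12,\dots,\frac12)$.

Our third coupling puts $T'=T$ outside $\A$. On $\A$, it replaces $\alpha_3,\dots,\alpha_J$ one at a time by independent copies, and keeps the segments.

\begin{lemma}\label{remy}
This coupling can be realised by regrafts in such a way that its cost is affordable.
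\end{lemma}

\begin{proof}
Consider the replacement of $\alpha_j$ by $\alpha_j'$. The segments of the skeleton of the first $j$ marks are determined by $(Y_s)$ and $\alpha_{j+1},\dots,\alpha_J$, so they do not change. In this proof ``segment'' refers to these coarser segments, and we forget the later marks. The replacement removes the node $w=\hat\jmath$ with the segments of $\hat\jmath$ and $j$, and inserts them on top of the segment designated by $\alpha'_j$. Let $Y$ be the tree formed by the segment of $\hat\jmath$ followed by that of $j$. We use three regrafts, all carrying the node $w$.
\begin{enumerate}
\item Regraft the subtree of $w$ that does not contain $j$ above the root of $Y$, on the left.
\item Regraft $Y$ above the root of the segment designated by $\alpha_j'$, on the left.
\item Regraft the new sibling of $Y$ above the root of the segment of $j$, on the side dictated by $\alpha'_j$.
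\end{enumerate}
Regrafts are bijections on colourings. So after each replacement the colours are still uniform given all the other random choices, and the marked tree still has law $\Q$.

We now bound the loads. Each marking by $j$ marks has the probability it has under the uniform choice, and summing over $\alpha_j'$, or over $\alpha_j$, costs nothing since $\alpha'_j$ is uniform. At the start and at the end of the replacement, and for the moves in steps 1 and 3, these data determine the whole replacement up to a bounded number of choices. For the two intermediate shapes, and for the move in step 2, one also needs the point of $Y$ where its two segments meet. This point is on the branch to mark $j$, and $Y$ is regular when it is moved. There are thus at most $2\Lambda\sqrt m$ choices for it.

Each move, or its reverse, is anchored by a set $P$ of marks. In steps 1 and 3, take $j$, a mark below the sibling of $Y$ in the pruned tree, and a mark on the other side of $v$. In step 2, take the marks $1$ and $2$, and two marks pinning each end of the move. A given set $P$ consists of marks with probability at most $(J/m)^{|P|}$. The loads of the moves are therefore $\pl$ their weights in $\D_3$.

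By~\eqref{PA} and~\eqref{light}, a recolouring at the start or at the end has load at most $C\sum_va(v)/|t_v|\pl1$. In an intermediate shape, both $v$ and $u=w^\uparrow$ have marks in each of their two subtrees. This has probability at most $Ja(u)/|t_u|$ if $u=v$, and at most $J^2a(u)a(v)/|t_v|^2$ otherwise. The load of a recolouring in such a shape is thus
$$\pl\frac{a(u)}{|t_u|^{1/2}}+\sum_{v\text{ ancestor of }u}\frac{a(u)a(v)}{|t_v|^{3/2}}\pl\frac{a(u)}{|t_w|^{1/2}},$$
again by~\eqref{light}. Summing over $j\le J$ completes the proof.
\end{proof}

Next we show that the segments carry little information about $k$. The argument uses the classical fact that operators of beta-binomial type have polynomial eigenfunctions; see for instance~\cite{DKS}.

\begin{lemma}\label{smoothing}
Suppose $m>J$, and let $I$ be the set of integers in $[\epsilon m/2,\,m-\epsilon m/2]$. If $\psi$ is supported on $I$ and $\Q[\psi(k)]=0$, then
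$$\Q\Big[\Q\big[\psi(k)\bigm|(Y_s)\big]^2\Big]\le C\Lambda^{-9}\,\Q[\psi(k)^2].$$
\end{lemma}

\begin{proof}
Let $i$ be the number of marks in the left subtree, and let $\cL$ be the set of skeleton nodes there. Then $k=i+\kappa$, where $\kappa=\sum_{s\in\cL}\sigma_s$, so conditioning on the segments amounts to conditioning on $\sigma$. The sides of $v$ chosen by the marks $3,\dots,J$ follow a P\'olya urn and are exchangeable. Given $i$, the set $\cL$ therefore consists of the mark $1$ and of the pairs $\{j,\hat\jmath\}$ for $j$ in a uniform $(i-1)$-subset of $\{3,\dots,J\}$. It is independent of $\sigma$.

Condition on $i$. Let $\cL'$ be an independent copy of $\cL$, and put $\kappa'=\sum_{s\in\cL'}\sigma_s$. The pair $(\kappa,\kappa')$ is exchangeable, and the variance of $\Q[\psi(k)\mid\sigma,i]$ equals $\Cov(\psi(i+\kappa),\psi(i+\kappa'))$. Put
$$\beta=\frac{\pi(\cL\cap\cL')}{\pi(\cL)},\qquad\beta'=\frac{\pi(\cL'\setminus\cL)}{1-\pi(\cL)}.$$
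By the independence properties of the Dirichlet law, and because $|\cL|$ is fixed, the pair $(\beta,\beta')$ is independent of $\kappa$. Given these three variables, $\kappa'$ is the sum of independent binomials with parameters $(\kappa,\beta)$ and $(m-J-\kappa,\beta')$. Hence the conditional expectation of $\kappa'^r$ given $\kappa$ is a polynomial of degree at most $r$, in which the coefficient of $\kappa^r$ is the mean of $(\beta-\beta')^r$. These means, for $0\le r\le m-J$, are thus the eigenvalues of the reversible kernel $\kappa\to\kappa'$. For $r\ge1$ they are bounded by the mean of $|\beta-\beta'|$.

The formulas for the variances of the beta and hypergeometric laws show that $\beta$ is within $Ci^{-1/2}$ of $i/J$ in $L^2$, and that $\beta'$ is within $C(J-i)^{-1/2}$ of $i/J$. So the variance of $\Q[\psi(k)\mid\sigma,i]$ is at most $C\min(i,J-i)^{-1/2}\,\Q[\psi(k)^2\mid i]$. Since $i$ and $\sigma$ are independent, convexity of the variance gives
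$$\Q\big[\Q[\psi(k)\mid\sigma]^2\big]\le C\,\Q\big[\min(i,J-i)^{-1/2}\psi(k)^2\big].$$
Given $k\in I$, both $i-1$ and $J-i-1$ are hypergeometric with mean at least $c\epsilon J$. By Chebyshev's inequality, the conditional mean of $\min(i,J-i)^{-1/2}$ is at most $C(\epsilon J)^{-1/2}=C\Lambda^{-9}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onestep}]
Suppose first that $m>J$. Put $\gamma=\Q[G(k)\mid k\in I]$ and $\psi=(G-\gamma)\one_I$, so that $\Q[\psi(k)]=0$. Let $T'$ and $R$ come from the third coupling. Since $\P(\A\mid T)\ge\epsilon/4$ when $k\in I$,
$$\frac\epsilon4\|\psi\|^2\le\E[\one_\A\psi(k)g(T)]=\E\big[\psi(k)(g(T)-g(T'))\big]+\E[\one_\A\psi(k)g(T')].$$
By~\eqref{coupling}, the first term is at most $\|\psi\|(2R+U/n)^{1/2}$. Under $\Q$, the tree $T'$ has the same law as $T$ and is independent of $k$ given the segments. Lemma~\ref{smoothing} and~\eqref{PA} thus bound the second term by $C\|\psi\|(\Lambda^{-9}V)^{1/2}$. It follows that
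$$\|\psi\|^2\le C\Lambda^8(R+U/n)+C\Lambda^{-1}V.$$
The set $I_0=I\cap[1,\epsilon m]$ satisfies $p(I)\le Cp(I_0)$, because both are of order $(\epsilon m)^{-1/2}$. Therefore
$$\sum_{k\in I}p(k)G(k)^2\le2\|\psi\|^2+Cp(I_0)\gamma^2\le C\|\psi\|^2+C\sum_{k\in I_0}p(k)G(k)^2.$$
Lemma~\ref{unbalanced} and~\eqref{colour} now give the claim.

If $m=J$, all segments are trivial and $T'$ is independent of $k$ under $\Q$. Take $\psi=G-\Q[G(k)]$ and use $\P(\A\mid T)\ge1/m$. The same computation gives $\E G^2\le\|\psi\|^2\le m^2(2R+U/n)$, where the first inequality holds because $\E G=0$. Since $m\le\Lambda^{22}$, we conclude by~\eqref{colour}.
\end{proof}

\section{A lower bound for the spectral gap}\label{sec:lower}

Fix $f:\sQ_n\to\mathbb R$ and put $F=f\circ\phi$. A \emph{site} is a pair $(\tau,z)$, where $\tau\in\T_{n-1}$ and $z$ is a vertex of $\phi(\tau)$. Let $\Gamma(\tau,z)=\osc(f;\cO(\phi(\tau),z))$. Since $\phi$ is at most $(n+1)$-to-one on $\T_{n-1}$, Lemma~\ref{grid} gives
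\begin{equation}\label{Sigma}
\Sigma:=\sum_{(\tau,z)}\Gamma(\tau,z)^2\pl n\,\D(f).
\end{equation}
A \emph{route} from $t\in\T_n$ to $t'\in\T_n$ is a sequence of sites $(\tau_i,z_i)_{i=1}^N$ such that consecutive sets $\cO(\phi(\tau_i),z_i)$ intersect, the first contains $\phi(t)$, and the last contains $\phi(t')$. For such a route,
\begin{equation}\label{route}
\big(F(t)-F(t')\big)^2\le N\sum_{i=1}^N\Gamma(\tau_i,z_i)^2.
\end{equation}
We shall build a route for each allowed move and recolouring.

The simplest case is a \emph{leaf move}, that is, a move with $D=\bullet$. Grafting a leaf at a node $x$ of $M$ adds one face and inserts $\uu\dd$ or $\dd\uu$ next to the word of $M_x$. If the two new letters are matched with each other, the face is a sleeve on the base of $x$. (The base of a leaf means its side $\uu$.) Otherwise, collapsing the face so as to merge these two sides gives back $\phi(M)$. In both cases $\phi(M\oplus_\xi\bullet)\in\cO(\phi(M),z)$ for an endpoint $z$ of the base of $x$. The route of a leaf move consists of the sites $(M,z)$, with $z$ running along a shortest path between the two relevant endpoints.

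\subsection{Sliding a slice along a geodesic}

Let $x$ be a leaf of level $h$ in a tree $M\ne\bullet$. The \emph{geodesic from $x$} is the sequence of leaves $x_1=x,x_2,\dots$, where $x_{i+1}$ is the last leaf of level $h-i$ before $x$ in cyclic order. It ends at the lowest level of $M$. Let $x_i^*$ be the letter $\dd$ matched with $x_i$. By the matching rule, $\phi(M[x\leftarrow E])$ is obtained from $\phi(M)$ by cutting along the geodesic and inserting the slice $E$, with $r_i$ glued to $x_i$ and $l_i$ glued to $x_i^*$. When $x_i$ does not exist, the two sides that should be glued to $x_i$ and $x_i^*$ are glued to each other.

We want to bring a slice $D$ of length $\ell\ge5$ from $x_1$ to $x_3$. Define three kinds of discs by gluing sides of $D$ to each other.
\begin{itemize}
\item For $i=0,1,2$, the disc $D^{\rm top}_i$ has $l_j$ glued to $r_j$ for all $j\le i$.
\item For $i=0,1,2$, the disc $D^{\rm bot}_i$ has $l_j$ glued to $r_j$ for all $j>\ell-i$.
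\item For $1\le j\le j'\le\ell-1$ with $j'\le j+1$, the disc $D_{j,j'}$ has two \emph{folds}: $l_j$ is glued to $l_{j+1}$, and $r_{j'}$ is glued to $r_{j'+1}$.
\end{itemize}
In each case the remaining sides, in order, form the new left and right boundaries. The condition $j\le j'\le j+1$ keeps the two folds level with each other. This ensures that each intermediate map is still encoded by a tree that contains $M$.

\begin{lemma}\label{folds}
All these discs are slices. They remain slices if a sleeve is placed on an inner edge, on the left boundary, or on the base.
\end{lemma}

\begin{proof}
Gluing two consecutive sides of a simple boundary of length at least $4$ leaves a simple boundary. Define the depth of a vertex of $D$ as $\ell$ minus its distance to the apex. A path that starts at a vertex of $r_2\cdots r_\ell$ and increases the depth at each step must follow the right boundary. In $D_i^{\rm top}$ and $D_i^{\rm bot}$ only vertices of equal depth are identified, so these discs are slices.

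A geodesic from the top to the apex of $D_{j,j'}$ lifts to a path of $D$ that may also jump, at no cost, between the ends of $l_jl_{j+1}$ and between the ends of $r_{j'}r_{j'+1}$. Each jump is used at most once and changes the depth by $2$. The path has at most $\ell-2$ edges, which leaves two possibilities. Either it makes one jump, downwards, and all its edges increase the depth. Or $j'=j+1$, it makes the left jump and later the right jump, both downwards, and its only edge that decreases the depth lies between them. In both cases it has exactly $\ell-2$ edges, so the two boundaries are geodesics.

Suppose the geodesic starts with the base of $D_{j,j'}$. Then it follows the right boundary up to its first jump, which must be the right jump. We are thus in the first case, and it follows the right boundary to the end. This proves uniqueness.

Finally, a sleeve changes no distances and only duplicates the geodesics through its edge.
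\end{proof}

Let $D^+=[\bullet,[\bullet,D]_1]_1$, which is $D$ with two sleeves on its base.

\begin{lemma}\label{slide}
Suppose $M[x_1\leftarrow D^+]\in\T_n$ and $x_3$ exists. There is a route of length at most $C\ell$ from $M[x_1\leftarrow D^+]$ to $M[x_3\leftarrow D^+]$. Each of its sites has the form $(M[y\leftarrow E],z)$, where $y\in\{x_1,x_2,x_3\}$, the slice $E$ is one of those of Lemma~\ref{folds} with one sleeve, and $z$ is a vertex of $E$. If all degrees in $D$ are at most $C\Lambda$, then $E$ and $z$ determine $D$ and the position along the route up to $\pl1$ possibilities.
\end{lemma}

\begin{proof}
Consider the slices
$$D^{\rm top}_0,\ D^{\rm top}_1,\ D^{\rm top}_2,\ D_{1,1},\ D_{1,2},\ D_{2,2},\ \dots,\ D_{\ell-1,\ell-1},\ D^{\rm bot}_2,\ D^{\rm bot}_1,\ D^{\rm bot}_0.$$
Substitute the first for $x_1$, the second for $x_2$, and all the others for $x_3$. Writing a glued pair of sides by juxtaposition, the successive changes in the gluing are
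\begin{align*}
\{r_ix_i,\ l_ix_i^*\}&\to\{l_ir_i,\ x_ix_i^*\}&&(i=1,2),\\
\{l_1r_1,\ l_2r_2\}&\to\{l_1l_2,\ r_1r_2\},\\
\{r_jr_{j+1},\ r_{j+2}x_{j+2}\}&\to\{r_{j+1}r_{j+2},\ r_jx_{j+2}\}&&\text{and then}\\
\{l_jl_{j+1},\ l_{j+2}x^*_{j+2}\}&\to\{l_{j+1}l_{j+2},\ l_jx^*_{j+2}\}&&(j=1,\dots,\ell-2),\\
\{l_{\ell-1}l_\ell,\ r_{\ell-1}r_\ell\}&\to\{l_{\ell-1}r_{\ell-1},\ l_\ell r_\ell\},\\
\{l_ir_i,\ x_{i+2}x^*_{i+2}\}&\to\{r_ix_{i+2},\ l_ix^*_{i+2}\}&&(i=\ell-1,\ell).
\end{align*}
If some $x_i$ do not exist, each step still changes two pairs, except that a step in the last line may change nothing. Colour the corners by the parity of their height in the initial map. All these gluings respect the colours, so Lemma~\ref{reglue} applies.

Of the two sleeves of $D^+$, one serves as the extra face of the openings. The other is \emph{parked} as a sleeve attached to a side of $D$, and its free side takes the place of that side in the gluing. Park it on $r_1$ during the first three steps, on $l_j$ during $D_{j,j}\to D_{j,j+1}$, on $r_{j+1}$ during $D_{j,j+1}\to D_{j+1,j+1}$, and on $l_{\ell-1}$ during the last three steps. By Lemma~\ref{folds}, every map obtained is of the form $\phi(M[y\leftarrow E])$.

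To change the parking place, walk $z$ to an endpoint of the new place and choose the opening that is a sleeve there. Then regard the resulting map as an opening whose extra face is the old sleeve. This takes $z$ to the old parking place, which is where the next regluing happens. Between two regluings, $z$ therefore needs only a bounded number of steps along the sides of $D$. At the end, walk the two faces up the left boundary one after the other, and make them the two sleeves of $D^+$. The route has length at most $C\ell$.

To recover $D$ from $E$, it suffices to locate the sleeve and the at most two edges created by gluing. Each is at bounded distance from the top, from the apex, or from a boundary vertex of $E$ whose distance to the top differs by $O(1)$ from that of $z$. The degree bound leaves $\pl1$ choices. These data and $z$ determine the position along the route up to a bounded number of possibilities.
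\end{proof}

\subsection{The route of a move}

Let $\mv=(M,v,\xi,\xi',D)$ be a move. Call it \emph{local} if each of $x,x'$ is $v$ or a child of $v$, and $D$ has the same place in the left-to-right order of the leaves before and after the move.

If $|D|\le11$, we use $|D|$ leaf moves, which dismantle $D$ in the slot $\xi$ and rebuild it in $\xi'$.

Suppose $|D|\ge12$. To \emph{add a spike} above a node is to graft the tree with word $\dd^3\uu^4$ in its lower left slot. This inserts $\dd^4\uu^4$ in the word and can be done by grafting four leaves. Let $D^\circ$ be obtained from $D$ by replacing its first cherry with a leaf, eleven times in succession. Let $\tilde D$ be $D^\circ$ with a spike above its root; it has length at least $5$. We use eleven leaf moves to take these cherries out of $D$ and spend them as follows.
\begin{itemize}
\item One creates a leaf $\tilde x'$ in the slot $\xi'$. Think of the place of $D$ as a leaf $\tilde x$. Let $S$ be the subtree formed by $M_v$ with these two leaves grafted, and let $\mu$ be the lowest level in $S$.
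\item Four form a spike. If the move is not local and no leaf of $M$ has level $\mu-2$ or less, the spike goes above the first leaf of $S$ of level $\mu$. Otherwise it goes above the root of $S$. Let $\tilde M$ be $M$ with the two leaves and this spike.
\item Six turn $D^\circ$ into $\tilde D^+$.
\end{itemize}
We have reached $\tilde M[\tilde x\leftarrow\tilde D^+]$.

The geodesics from $\tilde x$ and $\tilde x'$ in $\tilde M$ have two consecutive leaves in common. Indeed, if the spike is above a lowest leaf of $S$, then $\tilde M$ has only one leaf at each of the levels $\mu-3$ and $\mu-4$. For any other non-local move, the leaves of the geodesics at levels $\mu-1$ and $\mu-2$ exist and lie outside $S$, so they are the same for both. For a local move, $\tilde x$ and $\tilde x'$ are consecutive leaves whose levels relative to $v$ are at least $-2$. Their geodesics then agree at relative levels $-3$ and $-4$, and down to these levels they stay within $S$ and the spike.

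One of the two common leaves has the parity of $\tilde x$ and $\tilde x'$. We slide $\tilde D^+$ down to it by Lemma~\ref{slide}, and then up to $\tilde x'$ by reversed slides. Eleven leaf moves, symmetric to the first eleven, lead to $M\oplus_{\xi'}D$. This completes the route.

At each site $(\tau,z)$ of the route, the nodes of $M$ can be regarded as nodes of $\tau$, a substituted leaf being identified with the root of what replaces it. This preserves ancestry and changes distances by $O(1)$, and $|\tau_v|\le m$. For a local move, all the trees of the route agree with $M$ outside the subtree that replaces $M_v$.

Call a tree $D$ \emph{tame} if it is regular and, when $|D|\ge12$, so are all the slices $E$ obtained from $\tilde D$ in Lemma~\ref{slide}. By Lemma~\ref{regular} and Remark~\ref{encoding}, the trees that are not tame form a negligible set. Call a move tame if $M_v$ and $D$ are tame.

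\begin{lemma}\label{moves}
The route of a tame move of size $m$ has length $\pl\sqrt m$. Given a site $(\tau,z)$ and the nodes $v,x,x'$ of $\tau$, there are $\pl1$ possibilities for the tame move and for the position of the site along its route.
\end{lemma}

\begin{proof}
By (R1), each leaf move and each slide has length $\pl m^{1/4}$, and there are $\pl m^{1/4}$ slides. This proves the first claim.

For the second, note that by (R3) the eleven removed nodes are among the first $C\Lambda$ nodes of $D$. So $D$ is recovered from what remains of it up to $\pl1$ possibilities. Also, all the nodes grafted onto $M$ to form $\tilde M$ are at bounded distance from $v$, $x$ or $x'$, except possibly for a spike above a lowest leaf. Such a spike, even if incomplete, is recognisable because it contains the unique lowest leaf of the subtree. This settles the sites that belong to leaf moves, since there the pieces of $D$ hang at bounded distance from $x$ or $x'$.

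Now let $\tau=\tilde M[y\leftarrow E]$ belong to a slide, say along the geodesic from $\tilde x$. There are $O(1)$ choices for the node $\tilde x$ of $\tau$; fix one. Consider all the nodes $y\ne\tilde x$ of $\tau$ that can arise from a tame move. For each of them, $\tau_y$ is a regular slice that contains $z$ and does not contain the leaf $\tilde x$. Moreover, the walk does not go below its starting height on the cyclic interval from the end of the word of $\tau_y$ to $\tilde x$. The unmatched letters $\uu$ of $\tau_y$ are therefore consecutive leaves of the geodesic from $\tilde x$ in $\tau$.

It follows that, for two candidates with disjoint subtrees, the heights of the boundaries of their slices fill intervals with disjoint interiors. The vertex $z$ belongs to both slices, so it lies on both boundaries and its height is in both intervals. Hence no three candidates have pairwise disjoint subtrees, and all the candidates lie on two ancestral lines. On each line they are exposed in the subtree of the highest one, which is regular. By (R4), there are at most $2\Lambda$ candidates.

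Once $y$ is chosen, we know $\tilde M$ and $E$. The degrees in $\tilde D$ are at most $C\Lambda$ by (R2), so Lemma~\ref{slide} recovers $\tilde D$ and the position along the route up to $\pl1$ possibilities.
\end{proof}

\subsection{The route of a recolouring}

A non-trivial recolouring, read in the appropriate direction, \emph{lowers} a subtree: it replaces a tree $D$ in an upper slot by $\iota D$ in the lower slot on the same side. We realise this by local moves. Consider the sequences
\begin{align*}
[[A,B]_0,X]_1&\to[A,[B,X]_1]_0\to[[A,B]_2,X]_0,\\
[X,[A,B]_0]_2&\to[[X,A]_1,B]_2\to[X,[A,B]_2]_1,\\
[[A,B]_2,X]_1&\to[A,[B,X]_0]_1\to[[A,B]_0,X]_0,\\
[X,[A,B]_2]_2&\to[[X,A]_2,B]_1\to[X,[A,B]_0]_1.
\end{align*}
In the first two we move $A$ and then $B$, and their levels do not change. In the last two we move $B$ and then $A$, and their levels drop by $2$. Each arrow is thus a local move. So for $c\in\{0,2\}$, two local moves replace $[A,B]_c$ in an upper slot by $[A,B]_{2-c}$ in the lower slot. Call this an \emph{exchange}. Following~\eqref{iota}, we lower $D$ recursively.
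\begin{itemize}
\item If $D=\bullet$, use one leaf move.
\item If $D=[A,B]_0$, perform an exchange and then lower $B$.
\item If $D=[A,B]_1$, lower $A$ and then perform an exchange.
\item If $D=[A,B]_2$, perform an exchange.
\end{itemize}
The route of the recolouring $(t,w)$ is the concatenation of the routes of these moves. Since they are local, its sites $(\tau,z)$ agree with $t$ outside the subtree at $w$, and $|\tau_w|=|t_w|-1$. Call the recolouring \emph{tame} if it uses at most $\Lambda$ moves, all of them tame, and all the trees $\tau_w$ along its route are regular. This property depends only on $t_w$.

\begin{lemma}\label{recolourings}
The trees $t_w$ for which the recolouring is not tame form a negligible set. The route of a tame recolouring has length $\pl\sqrt{|t_w|}$. Given a site and the node $w$, there are $\pl1$ possibilities for the tame recolouring and for the position of the site along its route.
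\end{lemma}

\begin{proof}
The recursion follows a single branch, and for uniform colours it stops at each node with probability at least $1/3$. The initial tree can be reconstructed from any intermediate one, given the node at which the current move takes place and a bounded amount of further information. The first claim follows from Remark~\ref{encoding}, and the second from Lemma~\ref{moves}.

For the third, let $w=w_0,w_1,\dots,w_r$ be the branch leading to the node at which the current move takes place, where $r\le\Lambda$. For $0<i<r$, the node $w_{i+1}$ is the right child of $w_i$ if $w_i$ already sits in a lower slot, and the left child otherwise. That slot can be read from the side of $w_i$ and the colour of $w_{i-1}$. So $w_1$ and $r$ determine $w_r$. The nodes $v,x,x'$ of the move are at bounded distance from $w_r$, and Lemma~\ref{moves} applies.
\end{proof}

\subsection{The final comparison}

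\begin{proof}[Proof of Theorem~\ref{main}]
Let $\B$ consist of the trees that are not tame and of those whose recolouring at the root is not tame. This set is negligible, and we use it to define $\D_1,\D_2,\D_3$. We claim that
\begin{equation}\label{comparison}
\D_i(F)\pl n\Sigma\qquad(i=1,2,3).
\end{equation}
Apply~\eqref{route} to each term of $\D_i(F)$. We must show that each $\Gamma(\tau,z)^2$ receives a total coefficient $\pl n$. In the sums below, nodes and the function $a$ refer to $\tau$. We use~\eqref{light} and the bound
\begin{equation}\label{harmonic}
\sum_{x}\ \sum_{v\text{ ancestor of }x}\frac1{1+\dist(v,x)}\le Cn\log n.
\end{equation}

For $\D_1$, Lemma~\ref{recolourings} shows that the coefficient is
$$\pl\sum_{w:\,\tau_w\text{ regular}}\Big(\sqrt{|\tau_w|}+a(w^\uparrow)\Big).$$
Write $\sqrt{|\tau_w|}$ as the sum of $|\tau_w|^{-1/2}$ over the leaves $x$ of $\tau_w$. By (R1), each of these terms is $\pl1/(1+\dist(w,x))$. So the coefficient is $\pl n$, by~\eqref{harmonic} and~\eqref{light}.

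For $\D_2$, the weight of a move times the length of its route is $\pl m^{-1/2}\pl1/(1+\dist(v,x'))$. By Lemma~\ref{moves}, it suffices to sum this over the pairs $(v,x')$, and~\eqref{harmonic} applies.

For $\D_3$, regard $P$ as a set of nodes of $\tau$ with last common ancestor $v$. Given $P$, there are $O(1)$ choices for a pinned node. If $x'$ is pinned, weight times length is $\pl m^{1-|P|}$. Otherwise it is $\pl m^{1-|P|}/(1+\dist(v,x'))$, and summing over the ancestors $x'$ of elements of $P$ costs a factor $C\log n$. For given $v$ and $|P|$, there are at most $Ca(v)|\tau_v|^{|P|-1}$ sets $P$. Since $m\ge|\tau_v|$, Lemma~\ref{moves} shows that the coefficient is $\pl\sum_va(v)\pl n$. This proves~\eqref{comparison}.

By~\eqref{fibres} we have $|\T_n|=(n+2)|\sQ_n|/2$. Theorem~\ref{poincare}, \eqref{comparison} and~\eqref{Sigma} now give
$$\Var(F)\pl\frac{n\Sigma}{|\T_n|}\pl\frac{n\,\D(f)}{|\sQ_n|}.$$
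Let $t$ be uniform in $\T_n$. By~\eqref{fibres}, the law of $\phi(t)$ has density at most $2$ with respect to the uniform measure on $\sQ_n$, and reversing the root with probability $1/2$ makes it exactly uniform. Together with~\eqref{reversal}, this yields
$$\Var(f)\le2\Var(F)+\frac{C\D(f)}{|\sQ_n|}\pl\frac{n\,\D(f)}{|\sQ_n|}.$$
By~\eqref{gap}, we conclude that $1/\nu_n\pl n^2$.

Finally, the chain stays put with probability at least $1/3$, so its eigenvalues are at least $-1/3$. Its mixing time is therefore at most $C\nu_n^{-1}\log|\sQ_n|$, and $\log|\sQ_n|=O(n)$.
\end{proof}

\end{document}
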